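\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\tIm}{\operatorname{Im}}
\newcommand{\nH}[1]{\bigl\|#1\bigr\|_{\cH}}
\newcommand{\NH}[1]{\Bigl\|#1\Bigr\|_{\cH}}

\begin{document}

\title[The eighth moment of $\Gamma_1(q)$-automorphic $L$-functions]{A short proof of the eighth moment bound for $\Gamma_1(q)$-automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandee and Li showed that the eighth moment of the $L$-functions of holomorphic cusp forms on $\Gamma_1(q)$, with $q$ prime, satisfies the Lindel\"of hypothesis on average. We give a short proof, valid for the newforms of any level $q\ge3$ and any fixed weight $k\ge2$. A pigeonhole count of lattice points replaces the asymptotic large sieve of Iwaniec and Li. No trace formula, Kloosterman sum, Bessel function or Voronoi formula is used.
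\end{abstract}

\maketitle

\section{Introduction}

Upper bounds for moments provide much of the unconditional evidence for the Lindel\"of hypothesis, and the large sieve is their usual source. The newforms of fixed weight on $\Gamma_1(q)$ give a family of about $q^2$ $L$-functions of conductor $q$, so a perfect large sieve would reach exactly the eighth moment. Iwaniec and Xiaoqing Li \cite{IL} discovered that this family has no perfect large sieve, and they proved an asymptotic formula to take its place.

Using that formula, Djankovi\'c \cite{Dj} obtained the Lindel\"of bound on average for the sixth moment; see \cite{CL2,St} for sharper results. Chandee and Li \cite{CL} then reached the eighth moment. They follow the formula of \cite{IL} with Voronoi and Poisson summation, and analyse the resulting Bessel integrals in several ranges. There is a parallel theory for Maass forms at special points, developed by Young \cite{Yo} and by Chandee and Li \cite{CL3}. It has recently been simplified by Qi and Qiao \cite{QQ} and by Liangxun Li \cite{Li}, whose arguments rest on the Kuznetsov formula.

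To state the results, fix $k\ge2$ and let $q\ge3$. For a character $\chi$ modulo $q$, let $\cH_\chi$ be the set of newforms
\[
f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz),\qquad \lambda_f(1)=1,
\]
in $S_k(\Gamma_0(q),\chi)$, and let $L(f,s)=\sum_n\lambda_f(n)n^{-s}$. Put
\[
\|f\|^2=\int_{\Gamma_0(q)\backslash\mathbb H}|f(z)|^2y^{k-2}\,dx\,dy,
\qquad
\sumh_{f\in\cH_\chi}X_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_{f\in\cH_\chi}\frac{X_f}{\|f\|^2}.
\]
This is the usual harmonic average. (Taking $\|f\|$ over $\Gamma_1(q)\backslash\mathbb H$ instead would only weaken the statements below.) The eighth moment is
\[
M_4(q)=\frac{2}{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi(-1)=(-1)^k}}\ \sumh_{f\in\cH_\chi}|L(f,\tfrac12)|^8 .
\]
If $q$ is prime and $k$ is odd, every $\chi$ in this sum is primitive, so $\cH_\chi$ is an orthogonal Hecke basis of $S_k(\Gamma_0(q),\chi)$. The main theorem of \cite{CL} therefore reads as follows.

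\begin{thm}[Chandee and Li]\label{thm:CL}
If $q$ is prime and $k\ge3$ is odd, then $M_4(q)\ll_{k,\epsilon}q^\epsilon$ for every $\epsilon>0$.
\end{thm}

Our proof needs neither hypothesis, and gives the following at no extra cost.

\begin{thm}\label{thm:main}
For all integers $k\ge2$ and $q\ge3$, and every $\epsilon>0$, we have $M_4(q)\ll_{k,\epsilon}q^\epsilon$.
\end{thm}

The task is to bound the mean square of a sum of $\tau_4(n)\lambda_f(n)$ of length $N\le q^{2+\epsilon}$. Such a sum is the integral of $f$ against an exponential sum, over a rectangle at height $1/N$. The rectangle covers $\Gamma_1(q)\backslash\mathbb H$ with essentially bounded multiplicity, except near the rationals of denominator at most $N/q$. So the expected large sieve bound holds for every sequence whose exponential sum is small near those rationals (Lemma \ref{lem:cover}). We make $\tau_4$ into such a sequence by subtracting a combination of Ramanujan sums. The part subtracted contributes $L(f,s)$ times a Dirichlet polynomial of length less than $q$, and for this the convexity bound and the ordinary large sieve are enough.

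Several ingredients have earlier sources. Bounding Fourier coefficients through the multiplicity of a covering is classical; see \cite[Lemma 2.10 and Theorem 3.2]{Iw}. A majorant similar to that of Lemma \ref{lem:cover} arises from the Kuznetsov formula at special points (see \cite{Yo} and Qi's inequality in \cite[Theorem 2.1]{Li}). Pascadi \cite{Pa} has also proved large sieve inequalities that depend on the Fourier transform of the sequence. Approximation by Ramanujan sums or short divisor sums is a standard device, as in \cite{HB,MSTT}. The double use of Plancherel's theorem in Section \ref{sec:flat}, which leads to a moment of Dirichlet twists, appears in \cite{Li} for cusp forms on $GL(d)$, where there are no poles. A related reduction is made in \cite[Section 2]{CLMR}. What we add is the pointwise covering bound for $\Gamma_1(q)$, and its combination with this treatment of the polar terms.

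Apart from standard properties of $L$-functions and newforms, the only result we quote is Gallagher's large sieve for Dirichlet characters.

\section{Approximate functional equation and initial reduction}

We fix a small $\delta>0$ and write
\[
K=q^{\delta}.
\]
Implied constants may depend on $k$, $\delta$ and $\epsilon$, and $\epsilon$ may change from line to line. A \emph{test function} is a smooth function $W$ supported in $[1/2,2]$ with $W^{(j)}\ll_j1$ for all $j\geq 0$. The Mellin transform is $\widetilde W(s)=\int_0^\infty W(\xi)\xi^{s-1}d\xi$. For numbers $X_f$ indexed by $\cH=\bigcup_\chi\cH_\chi$ we use the norm
\[
\nH{X_f}^2=\frac{2}{\phi(q)}\sum_{\chi\bmod q}\ \sumh_{f\in\cH_\chi}|X_f|^2 .
\]
As $\cH_\chi$ is empty unless $\chi(-1)=(-1)^k$, we have $M_4(q)=\nH{L(f,\frac12)^4}^2$.

We need the following facts about newforms (see \cite[Chapters 5 and 14]{IK}). The function $\lambda_f$ is multiplicative, it obeys Deligne's bound $|\lambda_f(n)|\le\tau(n)$, and
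\begin{equation}\label{eq:hecke}
\lambda_f(dm)=\sum_{g\mid(d,m)}\mu(g)\chi(g)\lambda_f(d/g)\lambda_f(m/g).
\end{equation}
The function $\Lambda(f,s)=(\sqrt q/2\pi)^s\Gamma(s+\frac{k-1}2)L(f,s)$ is entire and bounded in vertical strips. It satisfies $\Lambda(f,s)=\varepsilon_f\overline{\Lambda(f,1-\bar s)}$ with $|\varepsilon_f|=1$. This gives the convexity bound
\begin{equation}\label{eq:convex}
L(f,iu)\ll\bigl(q(1+|u|)^2\bigr)^{1/2+\epsilon}\qquad(u\in\mathbb R).
\end{equation}

Let $a(n)=\tau_4(n)$ if $n$ has no prime factor $p\le256$, and let $a(n)=0$ otherwise. The small primes are removed so that the next lemma holds.

\begin{lem}\label{lem:factor}
For $\tRe s>1$ we have
\[
L(f,s)^4=\sum_{m\ge1}\frac{h_f(m)}{m^s}\sum_{n\ge1}\frac{a(n)\lambda_f(n)}{n^s}.
\]
Here $|h_f(m)|\le h(m)$ for a fixed function $h$ such that $\sum_m h(m)m^{-\sigma}$ converges for all $\sigma>1/2$.
\end{lem}

\begin{proof}
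Let $\sum_j u_jp^{-js}$ and $\sum_j v_jp^{-js}$ be the Euler factors at $p$ of $L(f,s)^4$ and of the sum over $n$. Then $|u_j|\le\tau_8(p^j)\le8^j$ and $|v_j|\le4^j(j+1)\le8^j$. Define the multiplicative function $h_f$ by taking the quotient of these power series.

If $p\le256$, then $|h_f(p^j)|=|u_j|\le\tau_8(p^j)$. If $p>256$, then $u_1=v_1$, so $h_f(p)=0$. Moreover the recursion $h_f(p^j)=u_j-\sum_{i=1}^jv_ih_f(p^{j-i})$ gives $|h_f(p^j)|\le16^j$ by induction. Let $h$ be the multiplicative function defined by these bounds. Since $16<\sqrt p$ for $p>256$, its Euler product converges for $\sigma>1/2$.
\end{proof}

Now move the line of integration in $\int_{(2)}\Lambda(f,\frac12+s)^4\,ds/s$ to $\tRe s=-2$ and apply the functional equation. By Lemma \ref{lem:factor}, the result is
\begin{equation}\label{eq:afe}
|L(f,\tfrac12)|^4\le2\,\Bigl|\sum_{m,n\ge1}\frac{h_f(m)a(n)\lambda_f(n)}{\sqrt{mn}}V\Bigl(\frac{mn}{q^2}\Bigr)\Bigr|,
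\end{equation}
where
\[
V(y)=\frac1{2\pi i}\int_{(2)}\frac{\Gamma(k/2+s)^4}{\Gamma(k/2)^4}\,(16\pi^4y)^{-s}\,\frac{ds}s .
\]
Shifting this contour shows that $y^jV^{(j)}(y)\ll_{j,A}(1+y)^{-A}$ for all $j,A\ge0$. The theorem thus reduces to the following estimate.

\begin{prop}\label{prop:main}
If $1\le N\le Kq^2$ and $W$ is a test function, then
\[
\NH{\sum_n a(n)\lambda_f(n)W(n/N)}^2\ll K^5Nq^\epsilon .
\]
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
Choose a test function $\Psi$ with $\sum_N\Psi(n/N)=1$ for $n\ge1$, where $N$ runs over $1,2,4,\dots$, and insert this in \eqref{eq:afe}. The terms with $mN>Kq^2$ contribute $O(1)$, by the decay of $V$. Hence
\[
|L(f,\tfrac12)|^4\ll1+\sum_{mN\le Kq^2}\frac{h(m)}{\sqrt{mN}}\Bigl|\sum_na(n)\lambda_f(n)W_{m,N}(n/N)\Bigr|,
\]
where $W_{m,N}(\xi)=\xi^{-1/2}\Psi(\xi)V(\xi mN/q^2)$ is a test function, uniformly in $m$ and $N$. Take norms, and apply the triangle inequality and Proposition \ref{prop:main}. The case $N=1$ of the proposition covers the constant term, and $\sum_{m\le Kq^2}h(m)m^{-1/2}\ll q^\epsilon$. We obtain $M_4(q)\ll q^{5\delta+\epsilon}$, and $\delta$ is arbitrary.
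\end{proof}

\section{Preliminary lemmas}

We begin with two large sieve inequalities. Both use Bessel's inequality in this form: if a linear form $\ell$ on a Hilbert space satisfies $|\ell(F)|^2\le C\|F\|^2$ for all $F$, then $\sum_f|\ell(f)|^2/\|f\|^2\le C$ for every orthogonal system of vectors $f$. We write the Fourier expansion of a general cusp form as $F(z)=\sum_n\rho_F(n)n^{(k-1)/2}e(nz)$.

The first inequality is the classical one for short sums.

\begin{lem}\label{lem:short}
For any complex numbers $b(g,l)$,
\[
\NH{\sum_{1\le g,l<q}b(g,l)\chi(g)\lambda_f(l)}^2\ll\sum_{1\le g,l<q}|b(g,l)|^2 .
\]
\end{lem}

\begin{proof}
No two points of the strip $0\le x<1$, $y>1/q$ are equivalent under $\Gamma_0(q)$. Indeed, if $\gamma\in\Gamma_0(q)$ has lower left entry $c\ne0$, then $\tIm\gamma z\le1/(c^2y)<1/q$. So for $F\in S_k(\Gamma_0(q),\chi)$, Parseval's identity gives
\[
\|F\|^2\ge\sum_l|\rho_F(l)|^2\int_{l/q}^\infty e^{-4\pi y}y^{k-2}\,dy\gg\sum_{l<q}|\rho_F(l)|^2 .
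\]
By the inequalities of Cauchy--Schwarz and Bessel,
\[
\sumh_{f\in\cH_\chi}\Bigl|\sum_{l<q}b_l\lambda_f(l)\Bigr|^2\ll\sum_{l<q}|b_l|^2
\]
for any $b_l$. Take $b_l=\sum_gb(g,l)\chi(g)$ and average over $\chi$, using the orthogonality of characters.
\end{proof}

The second inequality is our substitute for the asymptotic large sieve. It involves the smooth positive weight
\[
\omega(\xi)=\xi^{(k-1)/2}\int_1^2e^{-2\pi\xi y}\,dy\qquad(\xi>0).
\]

\begin{lem}\label{lem:cover}
Let $N\ge1$ and $0<Q\le N/q$. Let $(b(n))_{n\ge1}$ be finitely supported, and put $B(x)=\sum_nb(n)e(nx)$. Then
\[
\NH{\sum_nb(n)\omega\Bigl(\frac nN\Bigr)\lambda_f(n)}^2
\ll\frac N{qQ}\biggl(\sum_n|b(n)|^2+\sum_{c\le Q}\ \sum_{r\bmod c}\ \int_{|\beta|\le\frac1{cq}}\Bigl|B\Bigl(\frac rc+\beta\Bigr)\Bigr|^2d\beta\biggr).
\]
\end{lem}

\begin{proof}
Let $\cR$ be the rectangle $0\le x<1$, $1/N\le y\le2/N$. For $z=x+iy\in\cR$, let $\nu(z)$ be the number of points of $\cR$ that are $\Gamma_1(q)$-equivalent to $z$. We first show that
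\begin{equation}\label{eq:count}
\nu(z)\ll\frac N{qQ}\,J(x),\qquad J(x)=1+\#\{1\le c\le Q:\ \operatorname{dist}(cx,\mathbb Z)\le1/q\}.
\end{equation}
A point $\gamma z\in\cR$ with $\gamma\in\Gamma_1(q)$ is determined by the bottom row $(c,d)\equiv(0,1)\pmod q$ of $\gamma$. Since $|cz+d|^2=y/\tIm\gamma z\le2$, the point $(c,cx+d)$ lies in $[-2N,2N]\times[-2,2]$. Cover this region by $O(N/(qQ))$ boxes of size $qQ\times1$. Among the pairs $(c,d)$ belonging to one box, choose one with least $c$ and subtract it from them all. The differences are distinct vectors $(qc',qd')$ with
\[
c',d'\in\mathbb Z,\qquad 0\le c'\le Q,\qquad |c'x+d'|\le1/q.
\]
As $q\ge3$, each $c'$ allows at most one $d'$. So each box accounts for at most $J(x)$ pairs, and \eqref{eq:count} follows.

For $F\in S_k(\Gamma_1(q))$, let $\|F\|_1^2=\int_{\Gamma_1(q)\backslash\mathbb H}|F|^2y^{k-2}\,dx\,dy$, and consider the linear form
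\[
\ell(F)=\sum_nb(n)\omega(n/N)\rho_F(n)=N^{(3-k)/2}\iint_{\cR}F(z)B(-x)\,dx\,dy .
\]
The second equality follows by integrating the Fourier expansion term by term. We have $Ny\ge1$ on $\cR$, so Cauchy--Schwarz gives
\[
|\ell(F)|^2\le\iint_{\cR}\frac{|F(z)|^2y^{k-2}}{\nu(z)}\,dx\,dy\ \cdot\ N\iint_{\cR}\nu(z)|B(-x)|^2\,dx\,dy .
\]
The first factor is the integral of the invariant measure $|F|^2y^{k-2}\,dx\,dy$ over the image of $\cR$ in $\Gamma_1(q)\backslash\mathbb H$. It is therefore at most $\|F\|_1^2$. Since $J$ is even and has period $1$, we deduce from \eqref{eq:count} that
\[
|\ell(F)|^2\ll\|F\|_1^2\,\frac N{qQ}\int_0^1J(x)|B(x)|^2\,dx .
\]
The last integral equals the expression in parentheses in the lemma. Finally, $\cH$ is an orthogonal system in $S_k(\Gamma_1(q))$, and $\|f\|_1^2=\frac12\phi(q)\|f\|^2$ for $f\in\cH$. Bessel's inequality completes the proof.
\end{proof}

Next we need the large sieve bound for the eighth moment of Dirichlet $L$-functions. It goes back to Huxley \cite{Hu}, and a sharper form is \cite[Proposition 3.2]{CLMR}. We include the standard proof. A star denotes a sum over primitive characters.

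\begin{lem}\label{lem:huxley}
For $T,U\ge1$,
\[
\sum_{l\le T}\ \sumstar_{\psi\bmod l}\int_{-U}^U|L(\tfrac12+iu,\psi)|^8\,du\ll(TU)^{2+\epsilon}.
\]
\end{lem}

\begin{proof}
Let $s=\frac12+iu$, and let $\gamma_\psi$ be the gamma factor of $L(s,\psi)$. The approximate functional equation \cite[Theorem 5.3]{IK} gives
\[
L(s,\psi)\ll1+\biggl|\sum_n\frac{\psi(n)}{n^s}\int_{(\sigma)}\frac{\gamma_\psi(s+z)}{\gamma_\psi(s)}\Bigl(\frac{\sqrt l}{n}\Bigr)^ze^{z^2}\,\frac{dz}z\biggr|
\]
for any $\sigma>0$, where the term $1$ allows for the pole when $l=1$. By Stirling's formula, the integrand at $z=\sigma+iv$ is $\ll_\sigma(\sqrt{TU}/n)^\sigma e^{-|v|}$. Taking $\sigma$ large shows that the terms with $n>M=(TU)^{1/2+\epsilon}$ contribute $O(1)$. In the remaining terms take $\sigma=\epsilon$. H\"older's inequality then gives
\[
|L(s,\psi)|^8\ll1+(TU)^{4\epsilon}\int_{\mathbb R}\Bigl|\sum_{n\le M}\frac{\psi(n)}{n^{1/2+\epsilon+iv+iu}}\Bigr|^8e^{-|v|}\,dv .
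\]
Gallagher's large sieve (\cite{Ga}; see also \cite[Lemma 3.1]{CLMR}) states that
\[
\sum_{l\le T}\ \sumstar_{\psi\bmod l}\int_{-U}^U\Bigl|\sum_{n\le X}b_n\psi(n)n^{-iu}\Bigr|^2du\ll(T^2U+X)\sum_{n\le X}|b_n|^2
\]
for any complex $b_n$. Apply it, for each $v$, to the fourth power of the sum over $n\le M$. Here $X=M^4$ and $|b_n|\le\tau_4(n)/\sqrt n$, and the lemma follows.
\end{proof}

Our last lemma concerns the additive twists
\[
D(s,r/c)=\sum_{n\ge1}a(n)e(nr/c)n^{-s}.
\]

\begin{lem}\label{lem:twist}
The function $D(s,r/c)$ continues holomorphically to $\tRe s>0$, apart from a pole of order at most $4$ at $s=1$. It is $\ll(c|s|)^{O(1)}$ for $\tRe s\ge\frac12$ and $|\tIm s|\ge1$. If $r/c$ has denominator $t$ in lowest terms, then
\begin{equation}\label{eq:res}
\operatorname*{Res}_{s=1}D(s,r/c)\xi^{s-1}=P_t(\log\xi),\qquad P_t(X)=\sum_{j=0}^3\kappa_j(t)X^j,
\end{equation}
where the coefficients depend only on $t$ and satisfy $\kappa_j(t)\ll t^{-1+\epsilon}$. Moreover, for real $u$,
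\begin{equation}\label{eq:parseval}
\sum_{r\bmod c}|D(\tfrac12+iu,r/c)|^2\ll c^\epsilon\sum_{l\mid c}\ \sumstar_{\psi\bmod l}|L(\tfrac12+iu,\psi)|^8 .
\end{equation}
\end{lem}

\begin{proof}
Write $n=dm$ with $d=(n,c)$, put $l=c/d$, and expand $e(mr/l)$ in characters modulo $l$. This gives
\begin{equation}\label{eq:expand}
D(s,r/c)=\sum_{dl=c}\frac{d^{-s}}{\phi(l)}\sum_{\psi\bmod l}G_\psi(r)L_d(s,\psi),
\end{equation}
where
\[
G_\psi(r)=\sum_{m\bmod l}\overline\psi(m)e(mr/l),\qquad L_d(s,\psi)=\sum_{m\ge1}\frac{a(dm)\psi(m)}{m^s}.
\]
Let $\psi^*$ be the primitive character inducing $\psi$. The Euler factors of $L_d(s,\psi)$ and $L(s,\psi^*)^4$ agree unless $p\mid c$ or $p\le256$. At such a prime, let $p^v$ be the exact power dividing $d$. The quotient of the two factors is
\[
(1-\psi^*(p)p^{-s})^4\sum_{j\ge0}a(p^{v+j})\psi(p^j)p^{-js}.
\]
Since $a(p^{v+j})\le\tau_4(p^v)\tau_4(p^j)$, this is holomorphic for $\tRe s>0$ and is $O(\tau_4(p^v))$ for $\tRe s\ge\frac12$. Hence $L_d(s,\psi)$ is $L(s,\psi^*)^4$ times a function that is holomorphic for $\tRe s>0$ and is $O(c^\epsilon)$ for $\tRe s\ge\frac12$. This proves the continuation and the growth bound.

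For \eqref{eq:res} we may assume that $c=t$ and $(r,t)=1$. Only the principal characters in \eqref{eq:expand} produce a pole, and for them $G_\psi(r)=\mu(l)$ does not depend on $r$. On the circle $|s-1|=\epsilon$ their total contribution is $\ll t^{-1+O(\epsilon)}$. Cauchy's formula now gives \eqref{eq:res}.

Finally, as $l\mid c$ and $\psi\bmod l$ vary, the functions $G_\psi$ on $\mathbb Z/c\mathbb Z$ are orthogonal, and $\sum_{r\bmod c}|G_\psi(r)|^2=c\phi(l)$. So the left side of \eqref{eq:parseval} equals
\[
\sum_{dl=c}\frac l{\phi(l)}\sum_{\psi\bmod l}|L_d(\tfrac12+iu,\psi)|^2 .
\]
Each primitive character occurs as $\psi^*$ at most $\tau(c)$ times, and \eqref{eq:parseval} follows.
\end{proof}

\section{Splitting the sum in Proposition \ref{prop:main}}

Let $N$ and $W$ be as in the proposition, and set $Q=N/(K^2q)$. Since $N\le Kq^2$, we have
\begin{equation}\label{eq:Q}
Q\le q/K,\qquad K^3Q^2\le N .
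\end{equation}
Let
\[
c_t(n)=\sum_{\substack{r\bmod t\\(r,t)=1}}e(-nr/t)=\sum_{d\mid(t,n)}d\mu(t/d)
\]
be the Ramanujan sum. With $P_t$ as in \eqref{eq:res}, define
\[
a^\sharp(n)=\sum_{t\le Q}c_t(n)P_t(\log n),\qquad a^\flat(n)=a(n)-a^\sharp(n).
\]
(If $Q<1$, all sums up to $Q$ are empty.) The second formula for $c_t(n)$ gives
\begin{equation}\label{eq:typeI}
a^\sharp(n)=\sum_{j=0}^3(\log n)^j\sum_{\substack{d\mid n\\ d\le Q}}\alpha_j(d),\qquad
\alpha_j(d)=d\sum_{m\le Q/d}\mu(m)\kappa_j(dm)\ll q^\epsilon .
\end{equation}
In particular $a^\flat(n)\ll q^\epsilon$ for $n\le2N$. Put
\[
\cF^\sharp=\NH{\sum_na^\sharp(n)\lambda_f(n)W(n/N)}^2,\qquad
\cF^\flat=\NH{\sum_na^\flat(n)\lambda_f(n)W(n/N)}^2 .
\]
By the triangle inequality, Proposition \ref{prop:main} is a consequence of the next lemma. Its two parts are proved in the remaining two sections.

\begin{lem}\label{lem:parts}
We have $\cF^\sharp\ll Nq^\epsilon$ and $\cF^\flat\ll K^5Nq^\epsilon$.
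\end{lem}

\section{Bounding $\cF^\sharp$}

For $0\le j\le3$, the function $(\log(N\xi)/\log q)^jW(\xi)$ is again a test function. By \eqref{eq:typeI}, it is therefore enough to prove that $\nH{\mathcal T_f}^2\ll Nq^\epsilon$, where
\[
\mathcal T_f=\sum_{d\le Q}\alpha(d)\sum_{m\ge1}\lambda_f(dm)W(dm/N),
\]
$\alpha(d)\ll q^\epsilon$, and $W$ is any test function. By \eqref{eq:hecke}, for $\tRe s>1$,
\[
\sum_{d\le Q}\alpha(d)\sum_{m\ge1}\frac{\lambda_f(dm)}{(dm)^s}=L(f,s)A_f(s),\qquad
A_f(s)=\sum_{gl\le Q}\frac{\alpha(gl)\mu(g)\chi(g)\lambda_f(l)}{(g^2l)^s}.
\]
This product is entire, so Mellin inversion and a contour shift give
\[
\mathcal T_f=\frac1{2\pi}\int_{\mathbb R}\widetilde W(iu)N^{iu}L(f,iu)A_f(iu)\,du .
\]
Since $Q<q$, Lemma \ref{lem:short} shows that
\[
\nH{A_f(iu)}^2\ll\sum_{gl\le Q}|\alpha(gl)|^2\ll Qq^\epsilon
\]
uniformly in $u$. Now use Minkowski's inequality, the bound \eqref{eq:convex} and the rapid decay of $\widetilde W$. They yield $\nH{\mathcal T_f}^2\ll q^{1+\epsilon}Q\le Nq^\epsilon$, which proves the first part of Lemma \ref{lem:parts}.

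\section{Bounding $\cF^\flat$}\label{sec:flat}

The quotient $w=W/\omega$ is a test function. Lemma \ref{lem:cover}, with $b(n)=a^\flat(n)w(n/N)$, gives
\begin{equation}\label{eq:flat}
\cF^\flat\ll K^2\bigl(Nq^\epsilon+\mathcal E\bigr),\qquad
\mathcal E=\sum_{c\le Q}\ \sum_{r\bmod c}\ \int_{|\beta|\le\frac1{cq}}\Bigl|B\Bigl(\frac rc+\beta\Bigr)\Bigr|^2d\beta .
\end{equation}
Fix $c\le Q$, a residue $r$, and $|\beta|\le1/(cq)$. Let $t$ be the denominator of $r/c$ in lowest terms, and put $\Phi(\xi)=w(\xi/N)e(\beta\xi)$. Then
\[
B(r/c+\beta)=\sum_n\bigl(a(n)-a^\sharp(n)\bigr)e(nr/c)\Phi(n).
\]
Since $cq\le N$, we have
\begin{equation}\label{eq:deriv}
\Phi^{(j)}(\xi)\ll_j(cq)^{-j}.
\end{equation}
We show that $a$ and $a^\sharp$ contribute the same main term.

For $a^\sharp$, open the Ramanujan sums and apply Poisson summation in $n$:
\[
\sum_na^\sharp(n)e(nr/c)\Phi(n)=\sum_{t'\le Q}\ \sum_{\substack{r'\in\mathbb Z\\(r',t')=1}}\int_0^\infty P_{t'}(\log\xi)\Phi(\xi)\,e\Bigl(\Bigl(\frac rc-\frac{r'}{t'}\Bigr)\xi\Bigr)d\xi .
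\]
Exactly one term has $r'/t'=r/c$, and in it $t'=t$. In every other term the frequency is $m/(ct')$, where $m=rt'-r'c$ is a nonzero integer. By \eqref{eq:Q} this frequency has size at least $K|m|/(cq)$. Integrating by parts $j$ times and using \eqref{eq:deriv}, we see that such a term is $\ll_jNq^\epsilon(K|m|)^{-j}$. Sum over $m$ and $t'$, taking $j$ large in terms of $\delta$. We get
\begin{equation}\label{eq:sharp}
\sum_na^\sharp(n)e(nr/c)\Phi(n)=\int_0^\infty P_t(\log\xi)\Phi(\xi)\,d\xi+O(q^{-10}).
\end{equation}

For $a$, use Mellin inversion and move the contour to $\tRe s=\frac12$. By \eqref{eq:res}, the residue at $s=1$ is exactly the integral in \eqref{eq:sharp}. Hence
\[
B(r/c+\beta)=\frac1{2\pi}\int_{\mathbb R}D(\tfrac12+iu,r/c)\,\widetilde\Phi(\tfrac12+iu)\,du+O(q^{-10}).
\]
By \eqref{eq:deriv} and integration by parts, $\widetilde\Phi(\frac12+iu)\ll_j\sqrt N\,(N/(cq|u|))^j$. As $D$ grows polynomially, we may restrict the integral to
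\[
|u|\le U_c=\frac{KN}{cq}=\frac{K^3Q}c
\]
with a further error $O(q^{-10})$. Inserting the definition of $\widetilde\Phi$, we find that
\[
B(r/c+\beta)=\int_0^\infty\frac{w(\xi/N)Z(\log\xi)}{\sqrt\xi}\,e(\beta\xi)\,d\xi+O(q^{-10}),
\]
where
\[
Z(v)=\frac1{2\pi}\int_{-U_c}^{U_c}D(\tfrac12+iu,r/c)e^{iuv}\,du
\]
does not depend on $\beta$. Two applications of Plancherel's theorem now give
\begin{align*}
\int_{|\beta|\le\frac1{cq}}|B(r/c+\beta)|^2\,d\beta
&\ll q^{-20}+\int_0^\infty|Z(\log\xi)|^2\,\frac{d\xi}\xi\\
&\ll q^{-20}+\int_{-U_c}^{U_c}|D(\tfrac12+iu,r/c)|^2\,du .
\end{align*}

Sum this over $r$ using \eqref{eq:parseval}, and then over $c=dl$. The outcome is
\[
\mathcal E\ll1+q^\epsilon\sum_{d\le Q}\ \sum_{l\le Q/d}\ \sumstar_{\psi\bmod l}\int_{|u|\le K^3Q/(dl)}|L(\tfrac12+iu,\psi)|^8\,du .
\]
Divide the sum over $l$ into $O(\log q)$ dyadic ranges $T/2<l\le T$ with $1\le T\le2Q/d$. In each range apply Lemma \ref{lem:huxley} with $U=2K^3Q/(dT)\ge1$. Together with \eqref{eq:Q}, this gives
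\[
\mathcal E\ll1+q^\epsilon\sum_{d\le Q}\Bigl(\frac{K^3Q}d\Bigr)^2\ll K^3Nq^\epsilon .
\]
By \eqref{eq:flat} we conclude that $\cF^\flat\ll K^5Nq^\epsilon$. This completes the proof of Lemma \ref{lem:parts}, and hence of Proposition \ref{prop:main} and Theorem \ref{thm:main}. \qed

\end{document}
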